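\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Qbar{{\overline{\Q}}}
\newcommand\h{\mathrm{h}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\fq{{\mathfrak q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
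\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Number fields with only large generators]
{Number fields of every degree with only large generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every degree $d\ge 4$ and every signature, there are infinitely many number fields $K$ with Galois group $S_d$ all of whose defining polynomials have height at least $c(d)(|D_K|/\log|D_K|)^{1/12}$. For prime degrees, and for primitive fields, the exponents known before were of order $1/d$. Thus the optimal exponent in Ruppert's problem on small generators lies between $1/12$ and $1/2$ in all degrees. Under the $abc$ conjecture we replace $1/12$ by $1/4$. For the height of $k$ linearly independent elements we obtain, unconditionally, the exponent $1/2-1/k$, which is asymptotically best possible as $k$ grows.
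\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For an algebraic number $\al$, let $H(\al)$ be the largest modulus of a coefficient of its minimal polynomial over $\Z$. For a number field $K$ with discriminant $D_K$, put
$$
\cH(K)=\min\{H(\al)~:~K=\Q(\al)\}.
$$
Our starting point is the following pair of known inequalities.

\begin{theorem}\label{known}
For every number field $K$ of degree $d\ge 2$, we have
$$
|D_K|^{1/(2d-2)}\ll \cH(K)\ll |D_K|^{1/2},
$$
where the implied constants depend only on $d$.
\end{theorem}

The lower bound can be found in the work of Silverman~\cite{Silverman}. The upper bound was conjectured by Ruppert~\cite{Ruppert}. It was proved by Vaaler and Widmer~\cite{VW1} for fields with a real embedding, and recently by Bhargava and Vemulapalli~\cite{BV1} in general. Independently, Frei, Sofos and Widmer~\cite{FSW} deduced it from the quasi-Riemann hypothesis. Bounds of this kind are needed whenever an estimate in terms of a defining polynomial has to be turned into one in terms of the field. This is how, for instance, Dubickas, Sha and Shparlinski~\cite[Corollary~1.5]{DSS} arrive at the factor $|D_K|^{1/2}$ in their explicit version of Cassels' $p$-adic embedding theorem.

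The two exponents in Theorem~\ref{known} differ by a factor of $d-1$. So one would like to know the size of
$$
\vartheta(d)=\limsup_{[K:\Q]=d}\frac{\log \cH(K)}{\log |D_K|}.
$$
This problem goes back to Ruppert~\cite{Ruppert} and is stated in this form in~\cite[Section~5]{VW2}. Bhargava and Vemulapalli~\cite{BV2} also ask it for a prescribed Galois group and signature.

Let $b$ be the least prime factor of $d$. Widmer~\cite{Widmer} showed that $\vartheta(d)\ge 1/2$ when $b=2$, and by~\cite{Dubickas,BV2} we have $\vartheta(d)\ge 1/3$ when $b=3$. For $b\ge 5$, Vaaler and Widmer~\cite{VW2} and Dubickas~\cite{Dubickas} proved, respectively, that
$$
\vartheta(d)\ge \frac{1}{2(b+1)}+\frac{1}{b^2(b+1)}
\qquad\text{and}\qquad
\vartheta(d)\ge\frac{d+1}{2d(d-1)}.
$$
All these bounds are of order at most $1/b$. In composite degrees, the gain over the order $1/d$ comes from fields containing a fixed large subfield. The method of~\cite{VW2} compares the number of fields with the number of polynomials, and in prime degree it stops at $1/(d+1)$ even if the conjectured count of fields is granted. In the other direction, $\vartheta(d)\le (d-1)/(2d-1)$ for odd $d$, by~\cite{BV2}. To our knowledge, it has been open whether $\vartheta(d)$ tends to zero along the primes.

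\subsection{Main results}
Here we show that it does not. We call a field of degree $d$ an \emph{$S_d$-field} if the Galois group of its normal closure is the symmetric group $S_d$. Such a field is generated by each of its irrational elements.

\begin{theorem}\label{main}
Let $d=r_1+2r_2\ge 4$, where $r_1,r_2$ are non-negative integers. There exist a constant $c(d)>0$ and infinitely many $S_d$-fields $K$ of signature $(r_1,r_2)$ such that
$$
H(\al)\ge c(d)\left(\frac{|D_K|}{\log |D_K|}\right)^{1/12},\quad\text{for all $\al\in K\setminus\Q$}.
$$
\end{theorem}

Together with Theorem~\ref{known}, which gives the lower bound below for $d\le 7$, this determines the order of magnitude of $\vartheta(d)$.

\begin{corollary}\label{theta}
For every $d\ge 2$, we have $1/12\le\vartheta(d)\le 1/2$. The same holds if the upper limit is taken only over $S_d$-fields of a given signature.
\end{corollary}

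We derive Theorem~\ref{main} from a result on points of projective space. Throughout, $\h$ denotes the absolute logarithmic Weil height, both of algebraic numbers and of projective points.

\begin{theorem}\label{tuples}
Let $d=r_1+2r_2\ge 4$. There exist a constant $c(d)>0$ and infinitely many $S_d$-fields $K$ of signature $(r_1,r_2)$ with the following property. For every $k\le d$ and all $\be_1,\ldots,\be_k\in K$ which are linearly independent over $\Q$,
$$
\exp\bigl(d\,\h(\be_1:\cdots:\be_k)\bigr)\ge c(d)\,\frac{|D_K|^{1/2-1/k}}{(\log|D_K|)^{1/k}}.
$$
\end{theorem}

By the transference argument of~\cite[Section~3]{BV1}, every field of degree $d$ contains $\lceil d/2\rceil$ linearly independent elements for which the left hand side is $O(|D_K|^{1/2})$. So, for $k\le\lceil d/2\rceil$, the exponent in Theorem~\ref{tuples} is within $1/k$ of the optimal one, uniformly in $d$.

The results above are unconditional. A squarefree sieve would give more.

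\begin{theorem}\label{abc}
Assume the $abc$ conjecture, and let $d=r_1+2r_2\ge 4$. There exist a constant $c(d)>0$ and infinitely many $S_d$-fields $K$ of signature $(r_1,r_2)$ such that
$$
\exp\bigl(d\,\h(\be_1:\cdots:\be_k)\bigr)\ge c(d)\,|D_K|^{1/2-1/(2k)}
$$
whenever $\be_1,\ldots,\be_k\in K$ are linearly independent over $\Q$. In particular, $\vartheta(d)\ge 1/4$.
\end{theorem}

In Section~\ref{comments} we explain why $1/4$ is the exponent to be expected for a typical field.

\subsection{Approach}
For a curve of genus $g$, the analogues of $\frac12\log|D_K|$ and $d\,\h(\be_1:\cdots:\be_k)$ are $g$ and the degree of a non-degenerate map to $\PP^{k-1}$. The Brill--Noether theorem implies that on a general curve this degree is at least $(1-1/k)g$, which corresponds exactly to Theorem~\ref{abc}. Lazarsfeld~\cite{Lazarsfeld} proved the Brill--Noether theorem by placing the curve on a K3 surface with few divisor classes and attaching a vector bundle on the surface to each linear series. Curves on elliptic K3 surfaces are treated by Farkas, Feyzbakhsh and Rojas~\cite{FFR}. We carry Lazarsfeld's idea over to number fields, in three steps.

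Firstly, in Section~\ref{curve}, we take a curve $C$ of genus one over $\Q$, embedded in $\PP^{d-1}$ with degree $d$, on which the degree of every rational divisor is a multiple of $d$. It plays the part of the generic fibre of an elliptic K3 surface. Each rational hyperplane $s$ meets $C$ in a single closed point, and our fields are the residue fields $K_s$ of such points.

Secondly, in Section~\ref{inequality}, we attach to $\be_1,\ldots,\be_k\in K_s$ a vector bundle on $C$. The scarcity of divisors forces this bundle to be semistable. As a result, a certain determinant does not vanish, and this gives
$$
\h(\be_1:\cdots:\be_k)\ge \frac{\log|D_{K_s}|}{2d}-\frac{\h(s)}{k}-O(1).
$$
This is in the spirit of the arithmetic Bogomolov inequality~\cite{Moriwaki,Soule}, although no Arakelov theory is used.

Thirdly, we need hyperplanes for which $|D_{K_s}|$ is large compared with $\h(s)$. The natural approach requires squarefree values of a polynomial of degree $2d$. In Section~\ref{ramification} we avoid this by using the geometry of numbers to make one very large prime totally ramified.

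The steps are combined in Section~\ref{proofs}. To pass from Theorem~\ref{tuples} to Theorem~\ref{main} we use powers of $\al$. Ciliberto and Knutsen~\cite{CK} use multiples of a pencil in the same way to bound the gonality of singular curves on K3 surfaces.

The constants implied by the symbols $O$, $\ll$ and $\gg$ depend only on $d$ and on auxiliary objects that are chosen once for each $d$ and each signature.

\section{A curve of genus one with few divisors}\label{curve}

\subsection{Main result}
Clark~\cite{Clark} proved that there are curves of genus one over $\Q$ of every index; see also Sharif~\cite{Sharif}. We need two further properties, so we include a proof. It uses Clark's device of a torsor which has points at all places but one.

\begin{theorem}\label{torsor}
Let $d\ge 4$. There exist a smooth projective curve $C$ of genus one and a line bundle $\cL$ of degree $d$ on $C$, both defined over $\Q$, such that:
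\begin{enumerate}
\item[{\bf A.}] the degree of every divisor on $C$ defined over $\Q$ is divisible by $d$;
\item[{\bf B.}] the group $\Gal(\Qbar/\Q)$ acts transitively on the $d^2$ points of
$$
X=\{x\in C(\Qbar)~:~\cL\cong\cO(d\cdot x)\text{ over }\Qbar\};
$$
\item[{\bf C.}] the set $X$ contains a real point.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{torsor}}
Let $E$ be the elliptic curve $y^2+y=x^3+x^2$. Its discriminant is $-43$, so $E(\R)$ is connected. The Galois module $E[p]$ is irreducible for every prime $p$; see~\cite[Section~5.5]{Serre}. We use the Cassels--Poitou--Tate exact sequence
\begin{equation}\label{CPT}
H^1(\Q,E[d])\longrightarrow\bigoplus_v H^1(\Q_v,E)[d]\longrightarrow \Hom(\Sel_d(E),\Q/\Z),
\end{equation}
see~\cite[Chapter~I, Lemma~6.15]{Milne}. Here $\Sel_d(E)\subseteq H^1(\Q,E[d])$ is the Selmer group, which is finite, and the second map is the sum of the local Tate pairings with the restrictions of Selmer classes.

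Choose a finite Galois extension of $\Q$ which contains $\Q(E[d])$ and over which all Selmer classes become trivial. Let $\ell\nmid 43d$ be a prime that splits completely in it. Then $\Sel_d(E)$ restricts to zero at $\ell$. So, by~\eqref{CPT}, every element of the middle group that is supported at $\ell$ comes from $H^1(\Q,E[d])$.

The absolute Galois group $G_\ell$ of $\Q_\ell$ acts trivially on $E[d]$. As $E$ has good reduction at $\ell$ and $\ell\nmid d$, the group $H^1(\Q_\ell,E)[d]$ is the quotient of $\Hom(G_\ell,E[d])$ by the unramified homomorphisms. The Weil pairing shows that $\ell\equiv 1\pmod d$, so $\Q_\ell$ has a totally ramified cyclic extension of degree $d$. Hence there is a cocycle $\xi:\Gal(\Qbar/\Q)\to E[d]$ which maps the inertia group at $\ell$ onto a cyclic group of order $d$, and whose class in $H^1(\Q_v,E)$ is zero for all $v\ne\ell$.

Let $C$ be the corresponding torsor under $E$. That is, $C(\Qbar)=E(\Qbar)$, and $\sigma\in\Gal(\Qbar/\Q)$ acts by $x\mapsto\sigma(x)+\xi(\sigma)$. The class $[C]\in H^1(\Q,E)$ is killed by $d$, and its restriction at $\ell$ has order $d$. A rational divisor of degree $e$ gives a rational point on the torsor $\Pic^e_C$, whose class is $e[C]$. Thus $d\mid e$, which proves~{\bf A}.

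Since $d\xi(\sigma)=0$, the class of the divisor $d\cdot(O)$ on $C_{\Qbar}$ is Galois invariant. The obstruction to its coming from a line bundle over $\Q$ lies in $\Br(\Q)$. It vanishes at every $v\ne\ell$, because $C(\Q_v)\ne\emptyset$, and therefore it is zero by reciprocity. This gives $\cL$, and $X$ is the set $E[d]$ with the twisted action.

The group $\Gal(\Qbar/\Q(E[d]))$ acts on $X$ through translations by its image $N$ under $\xi$. This image is a Galois stable subgroup of $E[d]$ containing a point of order $d$. For each prime $p\mid d$, the group $(d/p)N$ is then a non-zero submodule of $E[p]$, and so equals $E[p]$. Hence $N+pE[d]=E[d]$ for all $p\mid d$. It follows that $N=E[d]$, which proves~{\bf B}.

Finally, $C$ is isomorphic to $E$ over $\R$. Under such an isomorphism, $\cL$ corresponds to a divisor $(d-1)\cdot(O)+(y)$ with $y\in E(\R)$. The group $E(\R)$ is a circle, so $y=dx$ for some $x\in E(\R)$. This $x$ lies in $X$, which proves~{\bf C}.
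\qed

\subsection{The fields $K_s$}\label{fields}
From now on, $C$ and $\cL$ are fixed. We also fix a point $x_0\in X$ and a basis $e_1,\ldots,e_d$ of $V=H^0(C,\cL)$ such that $e_1$ does not vanish at $x_0$. We identify $V$ with $\Q^d$. For non-zero $s\in V$, we write $\h(s)$ for the height of the corresponding point of $\PP^{d-1}$.

The divisor of a non-zero $s\in V$ is effective of degree $d$. By~{\bf A}, it is a single closed point $P_s$, taken with multiplicity one. We denote its residue field by $K_s$. Thus $[K_s:\Q]=d$.

Put $F=\Q(x_0)$, a field of degree $d^2$. Let $s_0\in V\otimes F=F^d$ be a section with divisor $d\cdot x_0$, scaled so that its coordinates are algebraic integers.

\begin{lemma}\label{independent}
The coordinates of $s_0$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
A rational linear form vanishing at $s_0$ vanishes at all its conjugates. By~{\bf B}, it then vanishes at every section with divisor $d\cdot x$, $x\in X$. Translations by $E[d]$ permute $X$, so the span of these sections is stable under the theta group of $\cL$. This group acts irreducibly on $V\otimes\Qbar$; see~\cite[\S1]{Mumford}. So the linear form is zero.
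\end{proof}

\begin{lemma}\label{local}
Let $d=r_1+2r_2$. There exist a non-empty open cone $U\subseteq\R^d\setminus\{0\}$, a vector $s_*\in\Z^d$ and an integer $m\ge 1$ such that $K_s$ is an $S_d$-field of signature $(r_1,r_2)$ whenever $s\in U\cap\Z^d$ and $s\equiv s_*\pmod m$.
\end{lemma}

\begin{proof}
Take a real point of $X$ as the origin, and write $C(\C)=\C/\Omega$ compatibly with complex conjugation. Consider $r_1$ distinct small real numbers with sum zero, together with the numbers $\pm j\varepsilon\sqrt{-1}$, $1\le j\le r_2$, where $\varepsilon>0$ is small. They give $d$ distinct points with sum zero, forming a set stable under conjugation. So they form the divisor of a real section of $\cL$. All nearby real sections, and their positive multiples, have exactly $r_1$ real zeros. This gives $U$.

The bundle $\cL$ is very ample, and the monodromy group of the hyperplane sections of a smooth irreducible complex projective curve of degree $d$ is $S_d$; see~\cite[Chapter~III, \S1]{ACGH}. By Hilbert's irreducibility theorem, $K_{s_*}$ is an $S_d$-field for some $s_*\in\Z^d$. Choose finitely many primes $p$, unramified in $K_{s_*}$, whose Frobenius elements represent all cycle types. By Krasner's lemma, $K_s\otimes\Q_p\cong K_{s_*}\otimes\Q_p$ for all these $p$ as soon as $s\equiv s_*$ modulo a suitable $m$. The Galois group attached to $K_s$ then meets every conjugacy class of $S_d$, and so equals $S_d$.
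\end{proof}

\section{Bounding heights in the fields $K_s$}\label{inequality}

\subsection{Main result}
The following inequality is the core of the paper. Note that it has no exceptional set.

\begin{theorem}\label{key}
Let $s\in V$ be non-zero, and let $\be_1,\ldots,\be_k\in K_s$ be linearly independent over $\Q$. Then
$$
\h(\be_1:\cdots:\be_k)\ge\frac{\log|D_{K_s}|}{2d}-\frac{\h(s)}{k}-O(1),
$$
where the implied constant is independent of $s$ and of $\be_1,\ldots,\be_k$.
\end{theorem}

\subsection{Preparations}
Since $1\le k\le d$, we may regard $k$ as fixed. Over $\Qbar$, the curve $C$ has a connected unramified cover
$$
\varphi:C'\to C
$$
of degree $k$, namely an isogeny. On the curve $C'$, which has genus one, we choose $k+1$ pairwise non-isomorphic line bundles $\cM_0,\ldots,\cM_k$ of degree $d$. Each of them is generated by its global sections, which form a space of dimension $d$. We fix a basis of each of these spaces, and a number field $L\subset\Qbar$ over which all these objects are defined. None of them depends on $s$ or on $\be_1,\ldots,\be_k$.

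Recall that the \emph{slope} of a vector bundle on a curve is its degree divided by its rank. A bundle is \emph{semistable} if no non-zero subsheaf has larger slope. In characteristic zero, semistability is preserved by extension of the ground field and by pull-back under finite morphisms of smooth projective curves; see~\cite[Theorem~1.3.7 and Lemma~3.2.2]{HL}.

Given $s$ and $\be_1,\ldots,\be_k$ as in Theorem~\ref{key}, we define a sheaf $\cF$ on $C$ by the exact sequence
\begin{equation}\label{LM}
0\longrightarrow\cF\longrightarrow\cO_C^{\oplus k}\longrightarrow\cO_{P_s}\longrightarrow 0,
\end{equation}
where $(g_1,\ldots,g_k)$ is sent to $\sum_j\be_jg_j(P_s)$. This map is onto because $\be_1$ is a non-zero element of the field $K_s$. So $\cF$ is a vector bundle of rank $k$ and degree $-d$.

\begin{lemma}\label{stable}
The bundle $\cF$ is semistable.
\end{lemma}

\begin{proof}
A global section of $\cF$ is a linear relation over $\Q$ between $\be_1,\ldots,\be_k$. Hence $H^0(C,\cF)=0$.

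Let $\cG\subseteq\cF$ be a subsheaf of rank $r\ge1$, defined over $\Q$. Some coordinate projection $\cO_C^{\oplus k}\to\cO_C^{\oplus r}$ is injective on $\cG$ at the generic point. It therefore embeds $\cG$ in $\cO_C^{\oplus r}$ with a cokernel of finite length. This cokernel is not zero, since $H^0(C,\cG)=0$. Thus $\deg\cG<0$.

On the other hand, $\deg\cG$ is the degree of the line bundle $\det\cG$, which is defined over $\Q$. By~{\bf A}, it is divisible by $d$. Hence $\deg\cG\le-d$, and the slope of $\cG$ is at most $-d/r\le-d/k$.
\end{proof}

\begin{lemma}\label{vanishing}
We have $H^0(C',\varphi^*\cF\otimes\cM_i)=0$ for some $i\in\{0,\ldots,k\}$.
\end{lemma}

\begin{proof}
We may work over $\Qbar$. By Lemma~\ref{stable}, the bundle $\varphi^*\cF$ is semistable of rank $k$ and slope $-d$. The semistable bundles of slope $-d$ form an abelian category in which every object has finite length, and line bundles are simple objects. A non-zero section of $\varphi^*\cF\otimes\cM_i$ is a non-zero morphism $\cM_i^{-1}\to\varphi^*\cF$ in this category. It makes $\cM_i^{-1}$ a Jordan--H\"older factor of $\varphi^*\cF$. There are at most $k$ such factors, while there are $k+1$ bundles $\cM_i$.
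\end{proof}

Next, we estimate the heights of the points lying above $P_s$.

\begin{lemma}\label{chow}
Let $\cM$ be one of $\cM_0,\ldots,\cM_k$, and let $f=(f_1:\cdots:f_d):C'\to\PP^{d-1}$ be the morphism given by the fixed basis of its sections. Then, for all non-zero $s\in V$,
$$
\sum_{y}\h(f(y))\le d\,\h(s)+O(1),
$$
where $y$ runs over the $kd$ zeros of $\varphi^*s$ in $C'(\Qbar)$.
\end{lemma}

\begin{proof}
We work over $\Qbar$. Let $\PP(V)$ be the space of lines in $V\otimes\Qbar$, and let $\Pi$ be the projective space of forms of degree $kd$ in variables $u_1,\ldots,u_d$. Consider the composite morphism
$$
\psi:\PP(V)\longrightarrow\Sym^{kd}C'\longrightarrow\Pi,
$$
where the first map sends $s$ to $\divi(\varphi^*s)$, and the second is
$$
y_1+\cdots+y_{kd}\longmapsto\prod_{j=1}^{kd}\bigl(u_1f_1(y_j)+\cdots+u_df_d(y_j)\bigr).
$$
We claim that $\psi^*\cO(1)\cong\cO(d)$.

For $z\in C'$, let $\Theta_z\subset\Sym^{kd}C'$ be the restriction of the universal divisor to $\{z\}\times\Sym^{kd}C'$. It consists of the divisors that contain $z$. Write $\divi(f_1)=z_1+\cdots+z_d$. The hyperplane of $\Pi$ on which the coefficient of $u_1^{kd}$ vanishes pulls back to $\Theta_{z_1}+\cdots+\Theta_{z_d}$. Indeed, on $(C')^{kd}$ both become the divisor of $f_1(y_1)\cdots f_1(y_{kd})$. Further, the universal divisor pulls back to the divisor on $C'\times\PP(V)$ defined by $s(\varphi(z))=0$. This equation is linear in $s$, so each $\Theta_z$ pulls back to a hyperplane of $\PP(V)$. This proves the claim.

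Thus $\psi$ is given by fixed forms of degree $d$, and $\h(\psi(s))\le d\,\h(s)+O(1)$. By the lemmas of Gauss and Gelfond~\cite[Theorem~1.6.13]{BG}, the height of a product of $kd$ linear forms differs from the sum of their heights by $O(1)$. The result follows.
\end{proof}

The last ingredient is Silverman's inequality~\cite{Silverman}, which we need for products of fields.

\begin{lemma}\label{hadamard}
Let $B=B_1\times\cdots\times B_t$ be a product of number fields, and let $\gamma_1,\ldots,\gamma_N$ be a basis of $B$ over $\Q$. Let $\gamma^{(\nu)}\in\PP^{N-1}(B_\nu)$ be the point formed by the $\nu$-th components of $\gamma_1,\ldots,\gamma_N$. Then
$$
\sum_{\nu=1}^t\log|D_{B_\nu}|\le 2\sum_{\nu=1}^t[B_\nu:\Q]\,\h(\gamma^{(\nu)})+N\log N.
$$
\end{lemma}

\begin{proof}
Let $I_\nu$ be the fractional ideal of $B_\nu$ generated by the $\nu$-th components of the $\gamma_i$, and let $\mathrm N(I_\nu)$ be its norm. The $\gamma_i$ span a subgroup of finite index in $I_1\times\cdots\times I_t$. So, with $\sigma$ running over the $N$ homomorphisms $B\to\C$, Hadamard's inequality gives
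$$
\prod_{\nu=1}^t\mathrm N(I_\nu)|D_{B_\nu}|^{1/2}\le|\det(\sigma(\gamma_i))|\le N^{N/2}\prod_\sigma\max_i|\sigma(\gamma_i)|.
$$
The part of the last product that corresponds to the embeddings of $B_\nu$ is equal to $\mathrm N(I_\nu)\exp([B_\nu:\Q]\h(\gamma^{(\nu)}))$.
\end{proof}

\subsection{Proof of Theorem~\ref{key}}
Write $K=K_s$ and $n=[L:\Q]$, and fix a basis $\omega_1,\ldots,\omega_n$ of $L$ over $\Q$. We regard $C'$ as a curve over $L$. Let $Z=\Spec B$ be the zero scheme of $\varphi^*s$. Since $\varphi$ is unramified, $B$ is a product of number fields $B_1,\ldots,B_t$. Each of them is an extension of $K$ and of $L$, and $\dim_LB=kd$.

Choose $\cM=\cM_i$ as in Lemma~\ref{vanishing}, with its basis of sections $f_1,\ldots,f_d$. As $\varphi$ is flat, \eqref{LM} yields the exact sequence
$$
0\longrightarrow\varphi^*\cF\otimes\cM\longrightarrow\cM^{\oplus k}\longrightarrow\cM|_Z\longrightarrow0.
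$$
After choosing a trivialisation of $\cM|_Z$, we obtain an injective $L$-linear map
$$
H^0(C',\cM)^{\oplus k}\longrightarrow B,\qquad(g_1,\ldots,g_k)\longmapsto\sum_{j=1}^k\be_j\,g_j|_Z.
$$
Both spaces have dimension $kd$, so this map is bijective. Therefore the elements
$$
\omega_a\,\be_j\,f_b|_Z,\qquad 1\le a\le n,\quad 1\le j\le k,\quad 1\le b\le d,
$$
form a basis of $B$ over $\Q$. We apply Lemma~\ref{hadamard} to this basis.

The factor $B_\nu$ corresponds to $[B_\nu:L]$ points $y\in Z(\Qbar)$, which are conjugate over $L$. The height is additive under the Segre embedding. So, for each of these points,
$$
\h(\gamma^{(\nu)})=\h(\omega_1:\cdots:\omega_n)+\h(\be_1:\cdots:\be_k)+\h(f(y)).
$$
Summing over $\nu$ and using Lemma~\ref{chow}, we find that
$$
\sum_{\nu=1}^t[B_\nu:\Q]\,\h(\gamma^{(\nu)})\le nkd\,\h(\be_1:\cdots:\be_k)+nd\,\h(s)+O(1).
$$
On the other hand, $D_{B_\nu}$ is divisible by $D_K^{[B_\nu:K]}$, and $\sum_\nu[B_\nu:K]=nk$. Hence Lemma~\ref{hadamard} gives
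$$
nk\log|D_K|\le 2nkd\,\h(\be_1:\cdots:\be_k)+2nd\,\h(s)+O(1).
$$
Dividing by $2nkd$, we obtain the desired inequality.
\qed

\section{Fields $K_s$ with large discriminant}\label{ramification}

\subsection{Main result}
Taking $k=1$ in Theorem~\ref{key}, we see that $|D_{K_s}|\ll\exp(2d\,\h(s))$. We now show that $|D_{K_s}|$ is infinitely often at least the square root of this bound, up to a logarithmic factor.

\begin{theorem}\label{ramified}
Let $d=r_1+2r_2\ge4$. For infinitely many primes $q$ there exists a non-zero $s\in V$ such that $K_s$ is an $S_d$-field of signature $(r_1,r_2)$, the prime $q$ is totally ramified in $K_s$, and
$$
\exp(d\,\h(s))\ll q^{d-1}\log q.
$$
\end{theorem}

\subsection{Preparations}
We keep the notation of Section~\ref{fields}. Let $\fq$ be an unramified prime of $F$ of degree one, lying over the rational prime $q$, such that $s_0\not\equiv0\pmod\fq$. It gives an embedding of $F$ in $\Q_q$, by which we view $s_0$ as an element of $\Z_q^d$. We consider the lattice
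$$
\Lambda_\fq=\{s\in\Z^d~:~s\equiv a s_0\pmod\fq\ \text{for some $a\in\Z$}\},
$$
and put
$$
T_q=(q^{d-1}\log q)^{1/d}.
$$

\begin{lemma}\label{eisenstein}
For all but finitely many such $\fq$, there are non-zero homomorphisms $\lambda,\mu:\Lambda_\fq\to\Z/q\Z$ such that $q$ is totally ramified in $K_s$ whenever $s\in\Lambda_\fq$ and $\lambda(s)\mu(s)\ne0$.
\end{lemma}

\begin{proof}
Fix a uniformiser $z\in F(C)$ at $x_0$. The functions $e_i/e_1$ are regular at $x_0$, and $s_0/e_1$ vanishes there to order exactly $d$. We spread these data out to a smooth model of $C$ over the ring of integers of $F$ with finitely many primes inverted. Then the following holds for all but finitely many $\fq$. The function $z$ identifies the residue disc of $x_0$ in $C(\overline{\Q}_q)$ with the open unit disc. On this disc, each $e_i/e_1$ is given by a series in $\Z_q[[z]]$, and $s_0/e_1$ is $z^d$ times a unit of $\Z_q[[z]]$.

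Write $s\in\Lambda_\fq$ as $s=as_0+qs'$ with $a\in\Z$ and $s'\in\Z_q^d$, and expand
$$
s/e_1=c_0+c_1z+c_2z^2+\cdots\in\Z_q[[z]].
$$
The coefficients $c_0,\ldots,c_{d-1}$ are divisible by $q$, and $c_d$ is a unit if $q\nmid a$. Define $\lambda(s)$ and $\mu(s)$ to be the residues of $a$ and of $c_0/q$ modulo $q$. These are homomorphisms. Clearly $\lambda$ is onto, and $\mu(qe_1)=1$.

Suppose that $\lambda(s)\mu(s)\ne0$. By the Weierstrass preparation theorem, $s/e_1$ is a unit of $\Z_q[[z]]$ times an Eisenstein polynomial of degree $d$. A root of this polynomial is the value of $z$ at a zero of $s$. Hence some completion of $K_s$ above $q$ contains a totally ramified extension of $\Q_q$ of degree $d$. Since $[K_s:\Q]=d$, the result follows.
\end{proof}

The lattice $\Lambda_\fq$ has index $q^{d-1}$ in $\Z^d$. The next lemma says that it is often almost balanced.

\begin{lemma}\label{balanced}
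For infinitely many $\fq$, the lattice $\Lambda_\fq$ has a basis consisting of vectors of length $O(T_q)$.
\end{lemma}

\begin{proof}
The lattice dual to $\Lambda_\fq$ is
$$
\Lambda_\fq^*=q^{-1}\{w\in\Z^d~:~w\cdot s_0\equiv0\pmod\fq\}.
$$
Let $Y$ be large. By the prime ideal theorem for the fixed field $F$, there are at least $Y/(2\log Y)$ primes $\fq$ as above with $Y<q\le2Y$. Define $W>0$ by
$$
(d+1)(3W)^d=\frac{Y}{4\log Y}.
$$
There are at most $(3W)^d$ non-zero vectors $w\in\Z^d$ of length at most $W$. For each of them, $w\cdot s_0$ is a non-zero algebraic integer, by Lemma~\ref{independent}. Its norm is $O(W^{d^2})$, and so is less than $Y^{d+1}$ in absolute value. Thus $w\cdot s_0$ is divisible by at most $d+1$ of our primes.

It follows that some $\fq$ with $Y<q\le2Y$ divides none of these numbers. Then every non-zero vector of $\Lambda_\fq^*$ has length greater than $W/q$. By Mahler's transference theorem, the last successive minimum of $\Lambda_\fq$ is $O(q/W)=O(T_q)$. Finally, every lattice has a basis whose lengths are comparable to its successive minima; see~\cite[Chapter~VIII]{Cassels} for both facts.
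\end{proof}

\subsection{Proof of Theorem~\ref{ramified}}
Let $U$, $s_*$ and $m$ be as in Lemma~\ref{local}, and fix $s_\infty\in U$. Take $\fq$ with $q>2m$ for which the conclusions of Lemmas~\ref{eisenstein} and~\ref{balanced} hold.

The short basis of $\Lambda_\fq$ contains vectors $v'$ and $v''$ with $\lambda(v')\ne0$ and $\mu(v'')\ne0$. At least one vector $v$ among $v'$, $v''$, $v'+v''$ satisfies $\lambda(v)\mu(v)\ne0$, and its length is $O(T_q)$.

Since $\Lambda_\fq$ contains $q\Z^d$ and $\gcd(q,m)=1$, the vectors of $\Lambda_\fq$ congruent to $s_*$ modulo $m$ contain a coset of $m\Lambda_\fq$. For any $A>0$, this coset has a point $s_1$ at distance $O(T_q)$ from $AT_qs_\infty$, where the implied constant does not depend on $A$. We fix $A$ sufficiently large, independently of $\fq$. Then the three vectors
$$
s_1,\qquad s_1+mv,\qquad s_1+2mv
$$
lie in $U$, are congruent to $s_*$ modulo $m$, and have length $O(T_q)$. Each of $\lambda$ and $\mu$ vanishes at no more than one of them. So one of them, say $s$, satisfies $\lambda(s)\mu(s)\ne0$.

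By Lemmas~\ref{local} and~\ref{eisenstein}, the field $K_s$ has the required Galois group, signature and ramification. As $s\in\Z^d$, we also have $\h(s)\le\log T_q+O(1)$.
\qed

\section{Fields with only large generators}\label{proofs}

\subsection{Unconditional bounds}

\begin{proof}[Proof of Theorem~\ref{tuples}]
Take $q$ and $s$ as in Theorem~\ref{ramified}, and put $K=K_s$. Since $q$ is totally ramified, $q^{d-1}$ divides $D_K$. So we obtain infinitely many fields in this way, and for each of them
$$
d\,\h(s)\le\log|D_K|+\log\log|D_K|+O(1).
$$
Now Theorem~\ref{key} gives
$$
d\,\h(\be_1:\cdots:\be_k)\ge\left(\frac12-\frac1k\right)\log|D_K|-\frac1k\log\log|D_K|-O(1)
$$
for all linearly independent $\be_1,\ldots,\be_k\in K$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be one of the fields of Theorem~\ref{tuples}, and let $\al\in K\setminus\Q$. Then $\al$ has degree $d\ge4$, so $1,\al,\al^2,\al^3$ are linearly independent over $\Q$. Since $\h(1:\al:\al^2:\al^3)=3\h(\al)$, the case $k=4$ of Theorem~\ref{tuples} yields
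$$
\exp(3d\,\h(\al))\gg\left(\frac{|D_K|}{\log|D_K|}\right)^{1/4}.
$$
The number $\exp(d\,\h(\al))$ is the Mahler measure of $\al$, which is at most $\sqrt{d+1}\,H(\al)$ by Landau's inequality. Taking cube roots concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{theta}]
The upper bound, and the lower bound for $d\le3$, are contained in Theorem~\ref{known}. For $d\ge4$, the lower bound follows from Theorem~\ref{main}.
\end{proof}

\subsection{Conditional bounds}
We use the $abc$ conjecture only through the following consequence, due to Granville~\cite[Theorem~1]{Granville}. If $\Delta\in\Z[t]$ has no repeated roots, then there is an integer $R\ge1$ such that $\Delta(a)/R$ is a squarefree integer for infinitely many positive integers $a$.

\begin{proof}[Proof of Theorem~\ref{abc}]
Let $U$, $s_*$ and $m$ be as in Lemma~\ref{local}. A general pencil of hyperplane sections of $C$ is a Lefschetz pencil. So, for $(s',s'')$ in a dense Zariski open subset of $V\times V$, the map $t=-s'/s'':C\to\PP^1$ has degree $d$, is unramified over $\infty$, and has exactly one ramification point, of index two, over each branch point. By the Riemann--Hurwitz formula, there are $2d$ branch points. The integral pairs with
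$$
s'\equiv s_*\pmod m,\qquad s''\equiv0\pmod m,\qquad s''\in U
$$
are Zariski dense, so we may fix one of them with these properties. For all large integers $a$, the field $K=K_{s'+as''}$ is then an $S_d$-field of signature $(r_1,r_2)$.

Let $\mathcal A$ be the integral closure of $\Q[t]$ in $\Q(C)$. Let $\Delta$ be the discriminant of a basis of $\mathcal A$ over $\Q[t]$, the basis being scaled so that $\Delta\in\Z[t]$. By our choice of the pencil, $\Delta$ has degree $2d$ and no repeated roots. Since $\mathcal A/(t-a)\mathcal A\cong K$, the quotient $\Delta(a)/D_K$ is the square of a rational number.

If $\Delta(a)/R$ is squarefree, then every prime that divides $\Delta(a)$ but not $R$ divides $\Delta(a)$ exactly once, and therefore divides $D_K$. Hence, for infinitely many $a$,
$$
|D_K|\ge|\Delta(a)|/R^2\gg a^{2d}\gg\exp\bigl(2d\,\h(s'+as'')\bigr).
$$
Substituting this in Theorem~\ref{key}, we obtain the stated inequality. Its case $k=2$, $(\be_1,\be_2)=(1,\al)$, shows that $\cH(K)\gg|D_K|^{1/4}$.
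\end{proof}

\section{Comments}\label{comments}

Here is a heuristic reason for the exponent $1/4$. By Schanuel's theorem, the number of $\al\in K$ with $\exp(d\,\h(\al))\le Y$ is asymptotic to $c_KY^2$. By the Brauer--Siegel theorem, $c_K=|D_K|^{-1/2+o(1)}$ for fields of fixed degree. This main term reaches $1$ when $Y$ is about $|D_K|^{1/4}$. So we expect that $\cH(K)=|D_K|^{1/4+o(1)}$ for almost all $S_d$-fields with $d\ge4$. We do not prove this, and we obtain no new upper bound for $\cH(K)$. In particular, the exact value of $\vartheta(d)$ for odd $d\ge5$ remains unknown.

The gap between $1/12$ and $1/4$ arises only in Section~\ref{ramification}. Suppose that $|D_{K_s}|\gg\exp(\kappa d\,\h(s))$ for a sequence of sections with $\h(s)\to\infty$. Applying Theorem~\ref{key} to $1,\al,\ldots,\al^{k-1}$, we get
$$
\vartheta(d)\ge\max_{2\le k\le d}\ \frac1{k-1}\left(\frac12-\frac1{\kappa k}\right).
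$$
Theorem~\ref{ramified} allows every $\kappa<1$, and the $abc$ conjecture allows $\kappa=2$. Any value $\kappa>1$ would improve Theorem~\ref{main}; for instance, $\kappa=4/3$ would give the exponent $1/8$.

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \textit{Geometry of algebraic curves}, Vol.~I, Springer, 1985.

\bibitem{BV1} M. Bhargava and S. Vemulapalli, \textit{The existence of small defining polynomials for number fields}, preprint, 2026, arXiv:2610.20600.

\bibitem{BV2} M. Bhargava and S. Vemulapalli, \textit{The existence of small defining polynomials for number fields, II}, preprint, 2026, arXiv:2611.09031.

\bibitem{BG} E. Bombieri and W. Gubler, \textit{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{Cassels} J. W. S. Cassels, \textit{An introduction to the geometry of numbers}, Springer, 1959.

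\bibitem{CK} C. Ciliberto and A. L. Knutsen, \textit{On $k$-gonal loci in Severi varieties on general K3 surfaces and rational curves on hyperk\"ahler manifolds}, J. Math. Pures Appl. \textbf{101} (2014), 473--494.

\bibitem{Clark} P. L. Clark, \textit{There are genus one curves of every index over every number field}, J. Reine Angew. Math. \textbf{594} (2006), 201--206.

\bibitem{Dubickas} A. Dubickas, \textit{Minimal Mahler measures for generators of some fields}, Rev. Mat. Iberoam. \textbf{39} (2023), 269--282.

\bibitem{DSS} A. Dubickas, M. Sha and I. E. Shparlinski, \textit{Explicit form of Cassels' $p$-adic embedding theorem for number fields}, Canad. J. Math. \textbf{67} (2015), 1046--1064.

\bibitem{FFR} G. Farkas, S. Feyzbakhsh and A. Rojas, \textit{Hurwitz--Brill--Noether theory via K3 surfaces and stability conditions}, preprint, 2025, arXiv:2505.19890.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \textit{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, preprint, 2026, arXiv:2610.18491.

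\bibitem{Granville} A. Granville, \textit{$ABC$ allows us to count squarefrees}, Internat. Math. Res. Notices (1998), no.~19, 991--1009.

\bibitem{HL} D. Huybrechts and M. Lehn, \textit{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{Lazarsfeld} R. Lazarsfeld, \textit{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem{Milne} J. S. Milne, \textit{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem{Moriwaki} A. Moriwaki, \textit{Inequality of Bogomolov--Gieseker type on arithmetic surfaces}, Duke Math. J. \textbf{74} (1994), 713--761.

\bibitem{Mumford} D. Mumford, \textit{On the equations defining abelian varieties. I}, Invent. Math. \textbf{1} (1966), 287--354.

\bibitem{Ruppert} W. M. Ruppert, \textit{Small generators of number fields}, Manuscripta Math. \textbf{96} (1998), 17--22.

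\bibitem{Serre} J.-P. Serre, \textit{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Sharif} S. Sharif, \textit{Period and index of genus one curves over number fields}, arXiv:0810.5760.

\bibitem{Silverman} J. H. Silverman, \textit{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem{Soule} C. Soul\'e, \textit{A vanishing theorem on arithmetic surfaces}, Invent. Math. \textbf{116} (1994), 577--599.

\bibitem{VW1} J. D. Vaaler and M. Widmer, \textit{A note on generators of number fields}, Contemp. Math. \textbf{587} (2013), 201--211.

\bibitem{VW2} J. D. Vaaler and M. Widmer, \textit{Number fields without small generators}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 379--385.

\bibitem{Widmer} M. Widmer, \textit{Small generators of abelian number fields}, arXiv:2312.02044.

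\end{thebibliography}

\end{document}
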